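\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\FS}{\dot{\mathcal{F}}_S}
\newcommand{\FE}{\dot{\mathcal{F}}_E}
\newcommand{\trho}{\tilde\rho}
\newcommand{\bu}{\bm{u}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bz}{\bm{\zeta}}
\newcommand{\bD}{\bm{D}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}

\begin{document}

\title{Critical Delay in the Thermodynamics of Quantum-Jump-Conditioned Feedback Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite open quantum systems controlled by arbitrary unitary operations that may depend on
the whole record of their thermal quantum jumps, up to a delay $\tau$. We derive an entropy balance
for all such protocols and prove that its feedback term is at most a fraction
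$K(1+\lambda\tau)e^{-\lambda\tau}$ of the dissipation that the same operations would cause without
feedback. The unmodified Clausius inequality is therefore restored exactly at a finite critical
delay. For a qubit we obtain the maximum power of incoherent feedback in closed form, and the
critical delay of coherent feedback up to a logarithmic correction. Coherent control extracts work
at delays where every incoherent protocol fails. The ratio of the two critical delays exceeds one
at every temperature, tends to two at high temperature and diverges at low temperature.
\end{abstract}

\maketitle

\section{Introduction}

A controller that watches the quantum jumps of a small system can use them to draw work from a
single thermal reservoir. Any real controller, however, acts on a record that is already out of
date. How much delay can be tolerated is thus a basic question for feedback-driven engines and
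refrigerators.

Strasberg, Schaller, Brandes and Esposito \cite{Strasberg13} formulated the first and second law
for Wiseman-Milburn feedback \cite{Wiseman94,WisemanMilburn}, in which each jump triggers a fixed
unitary. Their second law contains an information flow computed from effective rates between the
populations. They treated delay at steady state under the control-skipping assumption
\cite{Emary13}, and found that the effect of the feedback fades as $\tau\to\infty$. In the tradition
of Ref.~\cite{Sagawa08}, second laws have since been obtained for continuous measurement with
non-Markovian feedback \cite{Yada22} and for arbitrary measurement and feedback schemes
\cite{Prech24}. They have been sharpened into uncertainty relations \cite{Honma26,Tojo26} and speed
limits \cite{Liu26}, and deterministic equations now describe jump-based feedback with memory
\cite{Rosal25}. The information terms in these laws must be evaluated protocol by protocol. They do
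not say whether, at a given delay, \emph{any} protocol can beat the ordinary second law.

Delay itself has been studied for Langevin systems \cite{Rosinberg15,Debiossac20} and in quantum
fluctuation theorems \cite{Murashita17}. Closest to our question is the two-level engine of Kiran
and Joseph \cite{Kiran23}, whose work output changes sign at a finite delay for one specific
protocol. History-dependent protocols have been optimized for a two-level engine with noisy
measurements \cite{Bauer14}, and coherence is known to improve the efficiency of some feedback
engines \cite{Brandner15}. We know of no delay threshold that holds for all protocols.

Here we establish such a threshold for the class of systems of Ref.~\cite{Strasberg13}. Beyond a
finite delay the information term can be deleted from the second law, whatever the memory of the
controller and whatever unitaries it applies. For the qubit we then show that the threshold depends
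strongly on whether the controller may create coherence.

Section~\ref{sec:open} recalls the dynamics and thermodynamics without control.
Section~\ref{sec:fb} defines delayed protocols and presents the entropy balance and the main result.
Section~\ref{sec:app} treats the qubit engine, first with incoherent and then with coherent
operations, and Sec.~\ref{sec:conc} concludes. The proofs are given in the appendices.

\section{Thermodynamics of monitored open systems}\label{sec:open}

The system has $M$ levels, with Hamiltonian $H_S=\sum_jE_jP_j$ and $P_j=|j\rangle\langle j|$. It is
weakly coupled to reservoirs $\nu$ at finite temperatures $1/\beta_\nu$ ($\hbar=k_B=1$).

\subsection{Dynamics}

Reservoir $\nu$ induces jumps $j\to i$, with jump operator $|i\rangle\langle j|$, at rates that obey
local detailed balance,
\begin{equation}\label{eq:ldb}
 W^\nu_{ij}=W^\nu_{ji}\,e^{-\beta_\nu(E_i-E_j)} .
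\end{equation}
We set $W^\nu_{jj}=0$ and $W_{ij}=\sum_\nu W^\nu_{ij}$. The escape rates $R_j=\sum_iW_{ij}$ have
extreme values $R_{\min}$ and $R_{\max}$. We assume that the allowed transitions connect all levels.
In the interaction picture the master equation has the generator \cite{Breuer02}
\begin{equation}\label{eq:L}
 \CL\varrho=\sum_{i,j}W_{ij}\tr[P_j\varrho]\,P_i-\tfrac12\{R,\varrho\},\qquad R=\sum_jR_jP_j ,
\end{equation}
with a unique stationary state $\hat\pi=\sum_j\pi_jP_j$, where all $\pi_j>0$.

If every jump is recorded, the conditional state $\rho_t=|\psi_t\rangle\langle\psi_t|$ stays pure.
The jump $(\nu,j\to i)$ occurs at rate $W^\nu_{ij}\tr[P_j\rho_t]$ and leaves the state $P_i$.
Between jumps $\psi_t=\phi_t/\|\phi_t\|$ with $\dot\phi_t=-R\phi_t/2$. A mixed initial state is
represented by a random $\psi_0$. Angular brackets denote the ensemble average.

\subsection{Thermodynamics}

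The heat flow from reservoir $\nu$ and the total entropy flow are
\begin{equation}\label{eq:heat}
 \dot Q^{(\nu)}=\sum_{i,j}(E_i-E_j)W^\nu_{ij}\langle\tr[P_j\rho_t]\rangle,\qquad
 \sum_\nu\beta_\nu\dot Q^{(\nu)}=\langle\tr[A\rho_t]\rangle ,
\end{equation}
where $A=\sum_{\nu,i,j}\beta_\nu(E_i-E_j)W^\nu_{ij}P_j$. A solution $\varrho$ of the master equation,
with von Neumann entropy $S(\varrho)$, produces entropy at the rate \cite{Spohn78}
\begin{equation}\label{eq:sigma}
 \sigma(\varrho)=-\tr[(\CL\varrho)\ln\varrho]-\tr[A\varrho]\ge0 .
\end{equation}
We call the system \emph{reversible} if $W^\nu_{ij}\pi_j=W^\nu_{ji}\pi_i$ for all $\nu,i,j$. This is
always so when there is a single temperature.

\subsection{Qubit model}

Our example is a qubit with splitting $\Omega>0$, absorption rates $\gamma^\nu_+$ and emission rates
$\gamma^\nu_-$. We define
\begin{equation}
 \Gamma_\nu=\gamma^\nu_++\gamma^\nu_-,\quad \Gamma=\sum_\nu\Gamma_\nu,\quad
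 z_\nu=\tanh\frac{\beta_\nu\Omega}{2},\quad z=\sum_\nu\frac{\Gamma_\nu z_\nu}{\Gamma},\quad
 p=\frac{1-z}{2}.
\end{equation}
Thus $\Gamma$ is the relaxation rate, $z\in(0,1)$ the stationary polarization and $p$ the stationary
excited population. All heat flows are fixed by the polarization
$Z=\langle\tr[(P_0-P_1)\rho_t]\rangle$:
\begin{equation}\label{eq:qheat}
 \dot Q^{(\nu)}=\tfrac12\Omega\Gamma_\nu\,(Z-z_\nu).
\end{equation}

\section{Thermodynamics of delayed feedback}\label{sec:fb}

\subsection{Control operations}

As in Ref.~\cite{Strasberg13}, the controller applies unitaries to the system and does not alter
the level spacings or the rates. Let $V_t$ be the total unitary generated by $H_S$ and the control
operations up to time $t$. In the frame $\rho\to V_t^\dagger\rho V_t$ the control disappears from
the equations of motion and only the projectors move,
\begin{equation}
 P_j(t)=V_t^\dagger|j\rangle\langle j|V_t .
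\end{equation}
All formulas of Sec.~\ref{sec:open} hold with $P_j(t)$ in place of $P_j$. This defines $\CL_t$,
$R_t$, $A_t$ and $\hat\pi_t$. We write $\Phi_{t,s}$ for the propagator of $\CL_t$ along a given
history of the projectors.

A \emph{protocol with delay} $\tau$ is any rule that gives piecewise continuous $P_j(t)$ depending
only on the jumps before $t-\tau$ and on a random seed drawn at $t=0$. Memory, explicit time
dependence and the number of pulses are unrestricted. Missed clicks, dark counts and unresolved
channels can be imitated with the seed, so our upper bounds also cover imperfect detectors.
Wiseman-Milburn feedback is a special case with $\tau=0$.

The delay enters through one fact. The projectors on $[t-\tau,t]$ are fixed once the seed and the
record up to $t-\tau$ are known. Hence
\begin{equation}\label{eq:predict}
 \langle\rho_r\,|\,\text{seed and record up to }s\rangle=\Phi_{r,s}\,\rho_s,\qquad s\le r\le s+\tau .
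\end{equation}

Control skipping \cite{Emary13,Strasberg13} is not a delay in this sense. There a pulse is cancelled
if another jump occurs while it is pending, and this decision needs the record up to the present.
A qubit flipped a time $\tau$ after an absorption, unless it has emitted in between, is excited with
certainty and yields work for every $\tau$. The threshold found below is therefore absent in that
model.

\subsection{Entropy balance}

The motion of the projectors injects energy at a rate $\FE$, and the first law reads
$\dot E=\sum_\nu\dot Q^{(\nu)}+\FE$. For the second law we introduce a \emph{replica}. This is an
unmonitored copy of the system, with its own reservoirs, that receives the same control operations:
\begin{equation}
 \trho_t=\Phi_{t,0}\,\hat\pi_0,\qquad D_t=\rho_t-\trho_t .
\end{equation}
The replica is driven open loop, so Eq.~\eqref{eq:sigma} applies to it for each control history. We
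denote its entropy production by $\sigma_t$. Combining Eqs.~\eqref{eq:heat} and \eqref{eq:sigma}
gives
\begin{equation}\label{eq:balance}
 \langle\sigma_t\rangle=\frac{d}{dt}\langle S(\trho_t)\rangle-\sum_\nu\beta_\nu\dot Q^{(\nu)}+\FS\ge0,
 \qquad \FS=\langle\tr[A_tD_t]\rangle .
\end{equation}
The term $\FS$ plays the role of the information flow of Ref.~\cite{Strasberg13}, although the two
are not equal in general. It is always finite, and it vanishes for open-loop control of an initially
stationary system. Equation~\eqref{eq:balance} holds at all times, for any delay and in the presence
of coherence.

We do not assume that a steady state exists. An overbar denotes the average over the ensemble and
over $t\in[\tau,\tau+\mathcal T]$, with $\mathcal T\to\infty$ along any sequence for which the
averages involved converge. Upper bounds on overbarred quantities thus also bound the limit
superior. The time derivative of a bounded quantity averages to zero, and a fixed time shift of a
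bounded quantity does not change its average. The two laws become
\begin{equation}\label{eq:laws}
 \sum_\nu\ov{\dot Q^{(\nu)}}=-\ov{\FE},\qquad
 \sum_\nu\beta_\nu\ov{\dot Q^{(\nu)}}=\ov{\FS}-\ov\sigma .
\end{equation}

\subsection{Critical delay}

Our main result is the following. \emph{For every system of Sec.~\ref{sec:open} there are constants
$K$ and $\lambda>0$, depending only on the rates, such that every protocol with delay $\tau$ obeys}
\begin{equation}\label{eq:main}
 \big|\ov{\FS}\big|\le K(1+\lambda\tau)\,e^{-\lambda\tau}\,\ov\sigma .
\end{equation}
It is proved in Appendices~\ref{app:replica} and \ref{app:main}. With Eq.~\eqref{eq:laws} it gives
\begin{equation}\label{eq:clausius}
 \sum_\nu\beta_\nu\ov{\dot Q^{(\nu)}}\le-\big[1-K(1+\lambda\tau)e^{-\lambda\tau}\big]\,\ov\sigma .
\end{equation}

Let $\tau_*$ be the supremum of the delays at which some protocol makes the left-hand side positive.
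A protocol with a given delay is also admissible for every shorter one, so $\tau_*$ is a sharp
threshold. Equation~\eqref{eq:clausius} shows that \emph{$\tau_*$ is finite}. For $\tau>\tau_*$ the
Clausius inequality holds with no information term.

The essential part of Eq.~\eqref{eq:main} is the factor $\ov\sigma$. Loss of memory alone gives
$|\FS|\le Ce^{-\lambda\tau}$, which leaves room for a small violation at every delay. In a reversible
system, pulses of small angle $\theta$ dissipate only at order $\theta^2$. Any gain of order $\theta$
would then win for small enough $\theta$. The proof shows that no such gain exists, uniformly over
all protocols.

Two consequences follow for $\tau>\tau_*$. First, a heat pump that delivers heat to a hot reservoir
$L$ obeys $-\ov{\dot Q^{(L)}}/\ov{\FE}\le1/\eta_C$, with $\eta_C$ the Carnot efficiency. This is the
conventional bound that undelayed feedback can violate \cite{Strasberg13}. Second, at a single
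temperature no protocol of finite duration extracts work on average from a Gibbs state uncorrelated
with the controller. Otherwise one could repeat it after long pauses and obtain a positive power.

\subsection{Qubit model}

From here on, times in the qubit model are measured in units of $1/\Gamma$. Let $\bu(t)$ be the Bloch
vector of $P_0(t)$ and $\bz(t)$ that of $\rho_t$, so that $Z=\langle\bu\cdot\bz\rangle$. The
generator $\CL_t$ moves a Bloch vector $\bm v$ according to
\begin{equation}\label{eq:bloch}
 \dot{\bm v}=-\mathsf A\bm v+z\bu,\qquad \mathsf A\bm v=\tfrac12[\bm v+(\bu\cdot\bm v)\bu].
\end{equation}
By Eqs.~\eqref{eq:qheat} and \eqref{eq:laws} the extracted power is
\begin{equation}\label{eq:power}
 \mathcal P=-\ov{\FE}=\tfrac12\Omega\Gamma\,(\ov Z-z).
\end{equation}
We call a protocol \emph{incoherent} if its operations map energy eigenstates onto energy
eigenstates. Such protocols are the strategies available for a classical two-level system. Let
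$\tau_{\rm inc}$ and $\tau_{\rm coh}$ be the suprema of the delays at which $\mathcal P>0$ is
possible with incoherent and with arbitrary protocols. For a single reservoir,
$\tau_{\rm coh}=\tau_*$.

\section{Applications}\label{sec:app}

We first solve the incoherent control problem exactly. We then use the solution as a benchmark for
coherent control.

\subsection{Incoherent engine and refrigerator}

Define $\xi=\sqrt{1-z^2}$ and $k=z/(1+\xi)$. In Appendix~\ref{app:inc} we prove that the largest
polarization attainable by incoherent protocols with delay $\tau$ is
\begin{equation}\label{eq:Zmax}
 \ov Z_{\max}=\max\left\{z,\ \frac{k+e^{-\xi\tau}}{1+ke^{-\xi\tau}}\right\}.
\end{equation}
The first value is reached by doing nothing. The second is reached by starting in the ground state
and applying a $\pi$ pulse a time $\tau$ after \emph{every} jump, emissions included, without
skipping. The maximum power and the critical delay are therefore
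\begin{equation}\label{eq:Pmax}
 \mathcal P_{\max}=\frac{\Omega\Gamma\xi}{2}\,\frac{\max\{0,\,e^{-\xi\tau}-k\}}{1+ke^{-\xi\tau}},
 \qquad
 \tau_{\rm inc}=\frac1\xi\ln\frac1k=\frac{\operatorname{artanh}\xi}{\xi}.
\end{equation}
For a single reservoir,
\begin{equation}
 \tau_{\rm inc}=\cosh\frac{\beta\Omega}{2}\;\ln\coth\frac{\beta\Omega}{4}.
\end{equation}
This tends to $1$ at low temperature and to $\ln(4/\beta\Omega)$ at high temperature. The protocol
of Ref.~\cite{Kiran23}, which flips once after finding the excited state, stops working at
$\tau=\ln(1+1/z)$. The corresponding limits are $\ln2$ and $\ln(2/\beta\Omega)$.

Equation~\eqref{eq:Zmax} also solves the refrigerator problem for the qubit between a hot reservoir
$L$ and a cold reservoir $R$. By Eq.~\eqref{eq:qheat}, the largest heat flow out of the cold
reservoir is $\Omega\Gamma_R(\ov Z_{\max}-z_R)/2$. It is positive if and only if
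\begin{equation}
 \tau<\frac1\xi\ln\frac{1-kz_R}{z_R-k}.
\end{equation}

\subsection{Coherent engine}

Coherent control can use a different mechanism. A small rotation writes the unknown eigenstate into
the sign of a transverse Bloch component. This component decays at half the rate of the
polarization. When the record reveals its sign, a second rotation converts it into work.
Appendix~\ref{app:prot} analyzes a protocol of this kind and gives
\begin{equation}\label{eq:lower}
 \tau_{\rm coh}\ge\max\left\{\ln\frac3z,\ \ 2\ln\frac1z,\ \ \tau_p\right\},
 \qquad\text{where}\quad p\,\tau_p\,e^{\tau_p}=1 .
\end{equation}
On the other hand, Eq.~\eqref{eq:Pmax} implies
\begin{equation}
 \tau_{\rm inc}=\sum_{n\ge0}\frac{\xi^{2n}}{2n+1}\le1+\sum_{n\ge1}\frac{\xi^{2n}}{2n}=\ln\frac ez .
\end{equation}
Since $3>e$, we have $\tau_{\rm coh}>\tau_{\rm inc}$ at every temperature. In the window between the
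two, a positive power certifies that the control is coherent.

In the opposite direction, Appendix~\ref{app:upper} shows that no protocol extracts work if
\begin{equation}\label{eq:upper}
 \left(6\tau+\frac{16}{\sqrt p}\right)e^{-\tau/2}\le z .
\end{equation}
The two bounds agree to leading order. With $\Lambda=-\ln(z^2p)$ they give, for all temperatures,
\begin{equation}\label{eq:twosided}
 \Lambda-\ln(4\Lambda)\;\le\;\tau_{\rm coh}\;\le\;\Lambda+2\ln\Lambda+7 .
\end{equation}
For a single reservoir it follows that
\begin{equation}
 \frac{\tau_{\rm coh}}{\tau_{\rm inc}}\to2\quad(\beta\Omega\to0),\qquad\qquad
 \frac{\tau_{\rm coh}}{\tau_{\rm inc}}\sim\beta\Omega\quad(\beta\Omega\to\infty).
\end{equation}

The factor of two reflects the slower decay of coherence. The divergence at low temperature comes
from measurement backaction. As long as a slightly tilted excited qubit does not emit, its tilt
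grows, and this almost compensates the shrinking probability of that branch. One weak pulse can then
be followed by many small extractions. The power obtained in this regime is small, and we have not
optimized it.

\section{Conclusions}\label{sec:conc}

We have derived an entropy balance for arbitrary delayed unitary feedback on quantum jumps. Its
feedback term is bounded by an exponentially small fraction of the dissipation caused by the control
operations. As a result the ordinary second law returns exactly at a finite delay, and not merely in
the limit $\tau\to\infty$.

For the qubit we found the optimal incoherent protocol and its power at every delay. Coherent
control tolerates a strictly longer delay, and Eq.~\eqref{eq:twosided} fixes that delay to leading
order in both temperature limits.

The results assume fixed rates and jumps between individual levels. Controllers that move the levels
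or switch the couplings are not covered. We have not optimized the constants in
Eq.~\eqref{eq:main}. The exact value of $\tau_{\rm coh}$ and the maximum coherent power remain open.

\appendix

\section{Two properties of the replica}\label{app:replica}

In this appendix and the next, $\|\cdot\|$ is the Hilbert-Schmidt norm. The letter $C$, and the
constants implied by $O(\cdot)$, depend only on the rates and may change from line to line. We set
$\Delta_t=\trho_t-\hat\pi_t$ and $\delta_t=\|\Delta_t\|$. Since $\CL_t\hat\pi_t=0$, we have
$\partial_t\trho_t=\CL_t\Delta_t$.

\subsection{Loss of memory}

We show that there is a $\lambda>0$ such that, for every history of the projectors and every
traceless Hermitian $X$,
\begin{equation}\label{eq:forget}
 \|\Phi_{t,s}X\|\le Ce^{-\lambda(t-s)}\|X\| .
\end{equation}

Let $\varrho(t)$ be a density matrix that solves the master equation, with eigenvalues
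$r_1\le\dots\le r_M$. The sum $s_k=r_1+\dots+r_k$ is the minimum of $\tr[\Pi\varrho]$ over projectors
$\Pi$ of rank $k$. It is Lipschitz in $t$. For almost all $t$ we have
$\dot s_k=\tr[\Pi\CL_t\varrho]$, where $\Pi$ is a minimizer that commutes with $\varrho$.

Put $x_i=\tr[P_i\Pi]$ and let $k<M$. Using $\varrho\ge r_{k+1}(1-\Pi)$ we find
\begin{equation}
 \dot s_k\ge-R_{\max}s_k+r_{k+1}\sum_{i,j}W_{ij}\,x_i(1-x_j).
\end{equation}
Here $0\le x_i\le1$ and $\sum_ix_i=k$. If the sum vanished, $x_i>0$ would force $x_j=1$ for all
neighbors $j$ of $i$. By connectedness all $x_j$ would equal one, which contradicts $k<M$. By
compactness the sum is therefore at least some $c>0$.

Because $r_{k+1}\ge s_{k+1}/M$, we obtain $\dot s_k\ge-R_{\max}s_k+(c/M)s_{k+1}$ with $s_M=1$.
Induction gives
\begin{equation}
 s_{M-k}(t_1+t)\ge e^{-R_{\max}t}\,\frac{(ct/M)^k}{k!}
\end{equation}
for any starting time $t_1$. After the time $1/R_{\max}$, every state is thus mapped to one whose
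smallest eigenvalue is at least some $b>0$.

We conclude with Doeblin's argument. A traceless Hermitian $X$ equals $\|X\|_1/2$ times the
difference of two states, where $\|\cdot\|_1$ is the trace norm. Subtracting $b$ times the identity
from both evolved states shows that $\|X\|_1$ shrinks by at least the factor $1-Mb$ in each such
interval. It never increases, and Eq.~\eqref{eq:forget} follows.

The inequality $\dot s_1\ge-R_{\max}s_1$ also shows that $\trho_t$ keeps full rank. Finally,
Eq.~\eqref{eq:forget} for frozen projectors shows that $\CL_t$ has a bounded inverse on traceless
Hermitian operators.

\subsection{Dissipation}

Write $\varrho=\sum_\alpha r_\alpha|\alpha\rangle\langle\alpha|$, and let $J_{ij}$ be the jump
operator for $j\to i$ in the moving frame. Using Eq.~\eqref{eq:ldb} and pairing each jump with its
reverse, we obtain the known eigenbasis form of Eq.~\eqref{eq:sigma} \cite{Esposito06,Funo19},
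\begin{equation}
 \sigma(\varrho)=\sum_{\nu,\,i>j}\sum_{\alpha,\alpha'}|\langle\alpha|J_{ij}|\alpha'\rangle|^2
 \big(W^\nu_{ij}r_{\alpha'}-W^\nu_{ji}r_\alpha\big)
 \ln\frac{W^\nu_{ij}r_{\alpha'}}{W^\nu_{ji}r_\alpha}.
\end{equation}
Define $I^\nu_{ij}=W^\nu_{ij}J_{ij}\varrho-W^\nu_{ji}\varrho J_{ij}$. The inequality
$(x-y)\ln(x/y)\ge(x-y)^2/\max\{x,y\}$ gives the first of the following relations. The second is
checked by expanding the commutator:
\begin{equation}\label{eq:I}
 \sigma(\varrho)\ge\frac{1}{R_{\max}}\sum_{\nu,\,i>j}\|I^\nu_{ij}\|^2,\qquad
 \CL_t\varrho=\frac12\sum_{\nu,\,i>j}\big([I^\nu_{ij},J_{ij}^\dagger]+\text{H.c.}\big).
\end{equation}
Hence $\|\CL_t\Delta_t\|^2\le C\sigma_t$. The bounded inverse of $\CL_t$ then yields
\begin{equation}\label{eq:deltasigma}
 \delta_t^2\le C\sigma_t .
\end{equation}

If all $I^\nu_{ij}$ vanish, then $\CL_t\varrho=0$, so $\varrho=\hat\pi_t$. The vanishing of the
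$I^\nu_{ij}$ then says that the system is reversible. For a system that is not reversible,
compactness therefore gives $\sigma_t\ge\sigma_0$ for a constant $\sigma_0>0$.

\section{Derivation of the bound on the feedback term}\label{app:main}

Put $s=t-\tau$ and $X_r=\Phi_{r,s}D_s$ for $s\le r\le t$. By Eq.~\eqref{eq:forget},
$\|X_r\|\le Ce^{-\lambda(r-s)}$. By Eq.~\eqref{eq:predict}, any bounded operator $B_t$ that is fixed
by the control history up to $t$ obeys
\begin{equation}\label{eq:replace}
 \langle\tr[B_tD_t]\rangle=\langle\tr[B_tX_t]\rangle .
\end{equation}
In particular $|\FS|\le Ce^{-\lambda\tau}$. If the system is not reversible, this and
$\sigma_t\ge\sigma_0$ already prove Eq.~\eqref{eq:main}. We now treat the reversible case in three
steps.

\subsection{Coherence of the monitored state}

Let $j(t)$ be the level reached in the last jump, with an arbitrary value before the first jump.
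Define
\begin{equation}
 f_t=\|(\trho_t-\pi_{j(t)})\psi_t\|^2\le1 .
\end{equation}
Right after a jump $\psi_t$ is an eigenvector of $\hat\pi_t$ with eigenvalue $\pi_{j(t)}$, so
$f_t\le\delta_t^2$. Between jumps, the vector $v=(\trho_t-\pi_j)\phi_t$ obeys
\begin{equation}
 \dot v=-\tfrac12R_tv+\big(\CL_t\Delta_t-\tfrac12[\Delta_t,R_t]\big)\phi_t .
\end{equation}
The squared norm of $\phi_t$ is the probability that no jump has occurred. Thus $d\|v\|^2/dt$ already
includes the loss through jumps. Adding the gain through jumps, we get
\begin{equation}
 \frac{d\langle f\rangle}{dt}\le\big\langle-R_{\min}f+C\delta\sqrt f+R_{\max}\delta^2\big\rangle
 \le-\frac{R_{\min}}{2}\langle f\rangle+C\langle\delta^2\rangle .
\end{equation}
It follows that
\begin{equation}\label{eq:fbar}
 \ov f\le C\,\ov{\delta^2}.
\end{equation}
Because $\rho_t$ is pure, $\|[\trho_t,\rho_t]\|^2$ is twice the variance of $\trho_t$ in the state
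$\psi_t$. It is therefore at most $2f_t$.

\subsection{Coherence of the prediction}

Let $Y_r=i[\trho_r,X_r]$. Then $Y_s=i[\trho_s,\rho_s]$ and $\|Y_s\|\le\sqrt{2f_s}$. The generator
$\CL_r$ maps diagonal operators to diagonal ones and multiplies each off-diagonal element by
$-(R_i+R_j)/2$. Hence $[\hat\pi_r,\CL_rX]=\CL_r[\hat\pi_r,X]$, and
\begin{equation}
 \partial_rY_r-\CL_rY_r=i[\CL_r\Delta_r,X_r]+i[\Delta_r,\CL_rX_r]-i\CL_r[\Delta_r,X_r].
\end{equation}
The right-hand side is traceless and Hermitian, with norm at most $C\delta_re^{-\lambda(r-s)}$. We
integrate this equation using Eq.~\eqref{eq:forget}. Since
$\|[\hat\pi_t,X_t]\|\le\|Y_t\|+2\delta_t\|X_t\|$, we obtain
\begin{equation}\label{eq:comm}
 \|[\hat\pi_t,X_t]\|\le Ce^{-\lambda\tau}\Big(\sqrt{f_s}+\delta_t+\int_s^t\delta_r\,dr\Big).
\end{equation}

\subsection{Cancellation of the lowest orders}

Reversibility and Eq.~\eqref{eq:ldb} give $\beta_\nu(E_i-E_j)=\ln(\pi_j/\pi_i)$ on every allowed
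transition. Therefore $A_t=\CL_t^\dagger(-\ln\hat\pi_t)$. Choose a real polynomial $g$ with
\begin{equation}
 g(\pi_j)=-\ln\pi_j,\qquad g'(\pi_j)=0\qquad\text{for all }j,
\end{equation}
and set $G_t=g(\trho_t)$. This operator is bounded and Lipschitz in $t$, and it depends only on the
past. The drift of $D_t$ is $\CL_tD_t$, so
\begin{equation}
 \frac{d}{dt}\langle\tr[G_tD_t]\rangle=\langle\tr[(\dot G_t+\CL_t^\dagger G_t)D_t]\rangle .
\end{equation}
The left-hand side averages to zero. We subtract this relation from the definition of $\FS$ and use
Eq.~\eqref{eq:replace}:
\begin{equation}\label{eq:B}
 \ov{\FS}=\ov{\tr[B_tX_t]},\qquad B_t=\CL_t^\dagger\big[g(\hat\pi_t)-g(\trho_t)\big]-\dot G_t .
\end{equation}

The derivative of the matrix polynomial $g$ at $\hat\pi_t$ in a direction $U$ is
\begin{equation}
 \mathcal G_tU=\sum_{\pi_i\ne\pi_j}\frac{g(\pi_i)-g(\pi_j)}{\pi_i-\pi_j}\,P_i(t)\,U\,P_j(t).
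\end{equation}
The terms with $\pi_i=\pi_j$ are absent because $g'(\pi_j)=0$. Taylor expansion gives
\begin{equation}
 B_t=-\CL_t^\dagger\mathcal G_t\Delta_t-\mathcal G_t\CL_t\Delta_t+O(\delta_t^2).
\end{equation}
The two explicit terms are $O(\delta_t)$. They have matrix elements only between levels with
$\pi_i\neq\pi_j$. The corresponding part of $X_t$ has norm at most $C\|[\hat\pi_t,X_t]\|$. Thus
\begin{equation}
 |\tr[B_tX_t]|\le C\delta_t\|[\hat\pi_t,X_t]\|+C\delta_t^2e^{-\lambda\tau}.
\end{equation}
We insert Eq.~\eqref{eq:comm}, average, and apply the Cauchy-Schwarz inequality to each term. With
Eq.~\eqref{eq:fbar} the result is
\begin{equation}
 \big|\ov{\FS}\big|\le C(1+\lambda\tau)e^{-\lambda\tau}\,\ov{\delta^2}.
\end{equation}
Equation~\eqref{eq:deltasigma} now completes the proof of Eq.~\eqref{eq:main}.

\section{Optimal incoherent protocol}\label{app:inc}

For an incoherent protocol $\bu$ stays on one axis. Let $u(t)=\pm1$ and $\zeta(t)\in[-1,1]$ be the
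components of $\bu$ and $\bz$ along it. For $0\le r\le\tau$ define
\begin{equation}
 m(r)=\ov{u(t)\,\zeta(t-\tau+r)},\qquad a(r)=\ov{u(t)\,u(t-r)},
\end{equation}
so that $\ov Z=m(\tau)$. In this appendix the averages are taken at finite $\mathcal T$. Time shifts
then cause errors $O(\tau/\mathcal T)$, uniformly in $r$, which we omit.

Since $u(t)$ is known at time $t-\tau$, Eqs.~\eqref{eq:predict} and \eqref{eq:bloch} give
\begin{equation}\label{eq:m}
 m(r)=e^{-r}m(0)+z\int_0^re^{-(r-r')}a(\tau-r')\,dr'.
\end{equation}
If $m(0)\le z$, then $a\le1$ implies $m(\tau)\le z$. It remains to consider $z<m(0)\le1$.

We use the elementary inequality that underlies the Leggett-Garg inequalities \cite{Leggett85},
\begin{equation}\label{eq:LG}
 [1-u(t)u(t-r)]\,[1-u(t)\zeta(t-\tau)]\ge0 .
\end{equation}
Expanding with $u^2=1$ and averaging gives $a(r)\le1-m(0)+m(r)$. Therefore
\begin{equation}\label{eq:map}
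 m(r)\le e^{-r}m(0)+z\int_0^re^{-(r-r')}\big[1-m(0)+m(\tau-r')\big]dr'.
\end{equation}
Treat $m(0)$ as a parameter. The right-hand side then defines a map on functions on $[0,\tau]$. This
map preserves order and is a contraction in the supremum norm, with constant below $z$. Iterating it
shows that $m$ is bounded by its unique fixed point, which is affine in $m(0)$.

For $m(0)=z$ the fixed point is the constant $z$. For $m(0)=1$ it is the solution of
$\chi'(r)=-\chi(r)+z\chi(\tau-r)$ with $\chi(0)=1$,
\begin{equation}
 \chi(r)=\frac{e^{-\xi r}+ke^{-\xi(\tau-r)}}{1+ke^{-\xi\tau}} .
\end{equation}
This is verified with $1-zk=\xi$ and $z-k=k\xi$. The function $\chi$ is the autocorrelation found by
Tsimring and Pikovsky for a two-state process with delayed rates \cite{Tsimring01}. We conclude that
\begin{equation}
 \ov Z\le z+\frac{m(0)-z}{1-z}\,[\chi(\tau)-z]\le\max\{z,\chi(\tau)\}.
\end{equation}

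Now start in the ground state and apply a $\pi$ pulse a time $\tau$ after every jump. Each jump
flips $\zeta$ and each pulse flips $u$, so $u(t)=\zeta(t-\tau)$. Then $m(0)=1$ and
Eq.~\eqref{eq:LG} is an equality, which gives $m=\chi$. This proves Eq.~\eqref{eq:Zmax}.
Equation~\eqref{eq:Pmax} follows from
$\chi(\tau)-z=\xi(e^{-\xi\tau}-k)/(1+ke^{-\xi\tau})$.

\section{A coherent protocol}\label{app:prot}

Here we work in the frame that rotates with $H_S$, where pulses act on the state. We write $(x,Z)$
for a Bloch vector, with $Z=1$ the ground state, and put $y=e^{-\tau}$. Without pulses, the vector
$(x,\pm1)$ relaxes during a time $\tau$ to $(\sqrt y\,x,Z_\pm)$, where
\begin{equation}
 Z_\pm=z(1-y)\pm y .
\end{equation}
Assume that $Z_->0$. Fix an integer $n\ge1$ and a small angle $\theta$. One cycle of the protocol
runs as follows.

(i) Wait for an absorption and call its time $-\tau$. At time $0$, rotate by $\theta$ in the $(x,Z)$
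plane.

(ii) At time $\tau$ the controller knows which eigenstate was occupied just before time $0$. It
rotates the predicted Bloch vector onto the positive $Z$ axis.

(iii) At each time $l\tau$ with $l=2,\dots,n$ it does the same, provided that this eigenstate was the
excited one and that no jump occurred in $(0,(l-1)\tau)$.

The next cycle begins with the first absorption after $n\tau$. The protocol has delay $\tau$, and its
cycles are independent with finite mean duration. The power therefore has the sign of the mean work
per cycle. We expand this work in $\theta$ at fixed $n$.

Just before time $0$ the two eigenstates have probabilities $(1\pm Z_-)/2$. To lowest order the
first pulse costs $\Omega Z_-\theta^2/4$ and creates $x=\pm\theta$. Aligning a predicted vector
$(x',Z')$ with $Z'>0$ takes a rotation by the angle $-x'/Z'$. It releases the ergotropy
\cite{Allahverdyan04}, which is $\Omega x'^2/(4Z')$ to lowest order.

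Consider the excited branch, with transverse component $x$ just after a pulse. The next pulse yields
$\Omega yx^2/(4Z_-)$. The probability of no jump in between is $e^{-(1-p)\tau}$ to lowest order. In
that event the no-jump evolution multiplies $x$ by $e^{z\tau/2}$. The pulse then acts on a vector
with $Z\simeq-1$ and adds $\sqrt y\,x/Z_-$ to the transverse component. The product of the branch
probability and $x^2$ is thus multiplied in each step by
\begin{equation}
 \mu=e^{-(1-p)\tau}\Big(e^{z\tau/2}+\frac{\sqrt y}{Z_-}\Big)^2
 =e^{-p\tau}\Big(1+\frac{e^{-(1-p)\tau}}{Z_-}\Big)^2 .
\end{equation}
The mean work extracted per cycle is
\begin{equation}\label{eq:W}
 W=\frac{\Omega\theta^2}{4}\left[-Z_-+\frac{y(1+Z_-)}{2Z_+}
 +\frac{y(1-Z_-)}{2Z_-}\sum_{l=0}^{n-1}\mu^l\right]+o(\theta^2).
\end{equation}

For $n=1$ the bracket equals $z(1-y)\,[\,y-z(1-y)Z_-]/(Z_+Z_-)$. It is positive if $y>z(1-y)Z_-$.
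At $y=z/3$ we have $Z_-=z(2-z)/3>0$, and the condition becomes $1>z(2-z)(1-z/3)$, which is true.
This proves the first bound in Eq.~\eqref{eq:lower}.

The second bound is stronger than the first only for $z<1/3$. In that case $y=z^2$ gives
$0<Z_-<z$, and the condition holds again.

For the third bound take $\tau=\tau_p$, so that $y=p\tau$. If $Z_-\le0$, then
$\tau\le\ln(1+1/z)<\ln(3/z)$ and the first bound applies. Otherwise $0<Z_-<1$ and $p\tau<1$, so
\begin{equation}
 1+\frac{e^{-(1-p)\tau}}{Z_-}\ge1+p\tau\ge e^{p\tau/2}.
\end{equation}
Hence $\mu\ge1$, and the sum in Eq.~\eqref{eq:W} grows without bound. Choosing first $n$ large and
then $\theta$ small gives $W>0$.

\section{Upper bound for the qubit}\label{app:upper}

We follow the strategy of Appendix~\ref{app:main} while keeping track of the temperature. Write the
Bloch vector of the replica as $z\bw$, and define
\begin{equation}
 a=1-\bu\cdot\bw,\qquad \ell=\ov a,\qquad \bw_\perp=\bw-(\bu\cdot\bw)\bu,\qquad \bD=\bz-z\bw .
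\end{equation}
By Eq.~\eqref{eq:bloch}, $\dot\bw=\mathsf A(\bu-\bw)=a\bu-\bw_\perp/2$ with $\bw(0)=\bu(0)$. This
equation preserves $|\bw|\le1$. Therefore $|\bD|\le2$, and $|\dot\bw|$, $|\bw_\perp|$ and
$|\bu-\bw|$ are all at most $\sqrt{2a}$. The polarization is
\begin{equation}\label{eq:ZF}
 \ov Z=z-z\ell+F,\qquad F=\ov{\bu\cdot\bD}.
\end{equation}
We have to show that Eq.~\eqref{eq:upper} implies $F\le z\ell$.

Put $s=t-\tau$, and let $\bX(r)$ solve $\dot\bX=-\mathsf A\bX$ with $\bX(s)=\bD(s)$. Then
$|\bX(r)|\le2e^{-(r-s)/2}$. As in Eq.~\eqref{eq:replace}, $\bX(t)$ may replace $\bD(t)$ in averages
against $\bu(t)$, $\bw_\perp(t)$ and $\dot\bw(t)$. Since $\mathsf A\bw=\bu-\dot\bw$, the drift of
$\bw\cdot\bD$ is $(2\dot\bw-\bu)\cdot\bD$. It averages to zero, so $F=2\,\ov{\dot\bw\cdot\bX}$ and
\begin{equation}\label{eq:F}
 F\le4e^{-\tau/2}\ell+N,\qquad N=\big|\ov{\bw_\perp\cdot\bX}\big| .
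\end{equation}

\subsection{Bound on $N$}

Let $\bY=\bw\times\bX$ and $f=|\bw\times\bz|^2$, so that $|\bY(s)|^2=f(s)$. We have
\begin{equation}
 \dot\bY+\tfrac12\bY=\dot\bw\times\bX-\tfrac12(\bu\cdot\bX)\,\bw\times\bu .
\end{equation}
The right-hand side has length at most $\frac32\sqrt{2a}\,|\bX|$. Integration gives
\begin{equation}
 |\bY(t)|\le e^{-\tau/2}\Big(\sqrt{f(s)}+3\int_s^t\sqrt{2a}\,dr\Big).
\end{equation}
Moreover
$|\bw_\perp\cdot\bX|\le|\bw_\perp|\,|\bu\times\bX|\le\sqrt{2a}\,|\bY|+2a|\bX|$. The Cauchy-Schwarz
inequality now yields
\begin{equation}\label{eq:N}
 N\le e^{-\tau/2}\Big[\sqrt{2\ell\,\ov f}+(6\tau+4)\ell\Big].
\end{equation}

\subsection{Bound on $\ov f$}

Let $x=\bu\cdot\bz$ and $b=\bw_\perp\cdot\bz$. Jumps occur at the total rate $(1-zx)/2$ and send
$\bz$ to $\pm\bu$, hence $f$ to $|\bw_\perp|^2$. Between jumps $\dot\bz=z(\bu-x\bz)/2$. The drift of
$f$ is therefore
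\begin{equation}\label{eq:drift}
 -\kappa f+\frac{1-zx}{2}|\bw_\perp|^2+2a\,(\bw\times\bz)\cdot(\bu\times\bz)
 +(\bw\times\bz)\cdot\big[\bw_\perp\times(z\bu-\bz)\big],
\end{equation}
where $\kappa=(1+zx)/2$. Note that $\kappa\ge p$ and $\kappa\ge(1+x)/4$.

The second and third terms of Eq.~\eqref{eq:drift} are each at most $2a$. Replacing $\bw\times\bz$ by
$\bu\times\bz$ in the last term changes it by at most $4a$ and turns it into $(x-z)b$. The drift is
thus at most
\begin{equation}\label{eq:drift2}
 -\kappa f+8a+(1+x)b-(1+z)b .
\end{equation}
From $|b|\le|\bw_\perp|\,|\bu\times\bz|\le\sqrt{2af}+2a$ we get
\begin{equation}
 (1+x)|b|\le\frac{\kappa f}{2}+\frac{(1+x)^2a}{\kappa}+4a\le\frac{\kappa f}{2}+12a .
\end{equation}
The last term of Eq.~\eqref{eq:drift2} is linear in $\bz$, and
$\ov b=z\,\ov{|\bw_\perp|^2}+\ov{\bw_\perp\cdot\bX}\ge-N$. Since the drift averages to zero, we find
\begin{equation}\label{eq:fq}
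 p\,\ov f\le40\ell+4N .
\end{equation}

\subsection{Combination of the bounds}

If $\ell=0$, then $N=0$ and $F\le0$. Otherwise put $q=N/\ell$. Equations~\eqref{eq:N} and
\eqref{eq:fq} give
\begin{equation}
 q\le e^{-\tau/2}\Big[\sqrt{(80+8q)/p}+6\tau+4\Big].
\end{equation}
Since $p<1/2$, we have $\sqrt{88/p}+8<16/\sqrt p$. Assume Eq.~\eqref{eq:upper}. If $q\ge1$, the
right-hand side would be smaller than $zq$, which is impossible. So $q<1$, and Eq.~\eqref{eq:F}
gives
\begin{equation}
 F\le e^{-\tau/2}\Big[\sqrt{88/p}+6\tau+8\Big]\ell\le z\ell .
\end{equation}
By Eqs.~\eqref{eq:ZF} and \eqref{eq:power}, $\mathcal P\le0$.

It remains to check Eq.~\eqref{eq:twosided}. Since $z^2p\le2/27$, we have $\Lambda>2.6$. For
$\tau=\Lambda+2\ln\Lambda+7$ it follows that $\tau<4.5\Lambda$. The left-hand side of
Eq.~\eqref{eq:upper} is then
\begin{equation}
 z\,e^{-7/2}\,\frac{6\tau\sqrt p+16}{\Lambda}<26\,e^{-7/2}z<z ,
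\end{equation}
which proves the upper bound.

For the lower bound we use Eq.~\eqref{eq:lower}. If $z\le1/2$, then $p\ge1/4$ and
$2\ln(1/z)\ge\Lambda-\ln4$. If $z\ge1/2$, then $L=\ln(1/p)$ obeys $L>1$ and
$\Lambda-\ln4\le L\le\Lambda$. At $\tau=L-\ln L$ we have $p\tau e^\tau=\tau/L\le1$. Hence
$\tau_p\ge L-\ln L\ge\Lambda-\ln(4\Lambda)$.

\end{document}
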